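# The knots of Lipschitz normally embedded real analytic surfaces in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which knots are links of Lipschitz normally embedded corank one analytic surface germs in $\mathbb R^4$. We do the same for parametrizations of any corank and for real analytic sets. The figure-eight knot occurs in corank one. The trefoil is not the link of any Lipschitz normally embedded real analytic surface germ.

## 1. Introduction

A germ $(X,0)\subset\mathbb R^4$ is *Lipschitz normally embedded* (LNE) if its inner and Euclidean metrics are bi-Lipschitz equivalent. Its *link* is $K_t=X\cap S_t$, where $S_t$ is the sphere of small radius $t$.

### Previous results

Without the LNE condition, every knot is the link of a real algebraic surface (Akbulut–King [AK]). Without analyticity, every knot occurs as a "microknot" in an LNE semialgebraic surface (Birbrair–Denkowski–Medeiros–Sampaio [BDMS]).

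Birbrair, Mendes and Nuño-Ballesteros studied LNE images of corank one germs $(\mathbb R^2,0)\to(\mathbb R^4,0)$ with isolated singularity. In [BMN1] they proved that the link is trivial unless the 2-jet is equivalent to $(x,0,0,0)$. In [BMN2] they showed that the granny knot occurs with this 2-jet, even for a finitely determined germ. Their construction gives, more generally, the knots $J\#J$. To my knowledge, no prime knot was known to occur in corank one, and no knot had been excluded.

### Results

Knots are oriented. The group $V=\{1,m,r,mr\}$ acts on knot types by mirror image and reversal. Let $\sigma=\operatorname{diag}(1,-1,-1,-1)$, an involution of $S^3$ with two fixed points. A knot type is

- *antipodal* if it has a smooth representative invariant under $-\mathrm{id}$;
- *strongly negative amphichiral* (SNA) if it has a smooth $\sigma$-invariant representative through both fixed points;
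- *strongly positive amphichiral* (SPA) if it has a smooth $\sigma$-invariant representative through neither.

Call a knot **balanced** if it has the form
$$A\ \#\ \mathop{\#}_{\mu\in V}\,(J_\mu\,\#\,\mu J_\mu),\tag{1}$$
where $A$ is SNA and the four knots $J_\mu$ are arbitrary. Any of these knots may be trivial. A sum of SNA knots is SNA, since the sum can be formed at fixed points. So balanced knots are closed under $\#$ and under $V$.

**Theorem A.** For a knot $K$ the following are equivalent.

1. $K$ is the link of the LNE image of an injective analytic germ $(\mathbb R^2,0)\to(\mathbb R^4,0)$ of corank one.
2. $K$ is balanced.
3. $K$ is the link of the LNE image germ of a polynomial map $F:\mathbb R^2\to\mathbb R^4$ that is a proper topological embedding, is an immersion outside $0$, has 2-jet $(x,0,0,0)$, and is finitely $\mathcal A$-determined at $0$.

**Theorem B.** For a knot $K$ the following are equivalent.

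1. $K$ is the link of an LNE germ of a real analytic subset of $\mathbb R^4$.
2. $K$ is the link of the LNE image of an injective analytic germ $(\mathbb R^2,0)\to(\mathbb R^4,0)$.
3. $K=L\#M$, where $L$ is antipodal or SPA and $M$ is balanced.
4. $K$ is the link of an LNE germ of a real algebraic surface that is smooth outside $0$ and is parametrized by an injective, finitely $\mathcal A$-determined polynomial germ.

**Corollary C.** A prime knot occurs in Theorem A if and only if it is SNA. It occurs in Theorem B if and only if it is SNA, SPA or antipodal. A nontrivial torus knot $T(a,b)$ never occurs in Theorem A, and it occurs in Theorem B if and only if $ab$ is odd.

Write a corank one germ as $F=(x,f(x,y))$. Its *order* is $p=\operatorname{ord}_y f(0,y)$.

**Theorem D.** Among injective corank one germs with LNE image, the least order giving a nontrivial link is $5$, and the least order giving a prime link is $7$. The map
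$$\bigl(x,\ \ y^7-7xy^5+14x^2y^3-7x^3y,\ \ xy^5-5x^2y^3+5x^3y,\ \ x^2y^3-3x^3y\bigr)\tag{2}$$
has LNE image, and its link is the figure-eight knot.

### Method

We show that the link of an LNE surface is the connected sum of its rescaled limits, which we call bubbles. These are a limit version of the microknots of [BDMS]. Analytic continuation then defines an involution on the set of bubbles, and this forces the form (1).

The parity argument goes back to Sullivan [Su]. For related mod 2 arguments on tangent cones see [Sa]. Arc-symmetry is Kurdyka's notion [Ku]. The construction replaces the homogenization of [BMN2] by a one-variable form of Viro's patchworking [Vi].

## 2. Conventions and standard facts

"Definable" means globally subanalytic. We use cell decomposition, definable choice, and convergent Puiseux expansions of definable functions of one variable [DM]. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$.

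Definable knots are tame. Up to the action of $V$, the type of a link is invariant under definable homeomorphism germs of $(\mathbb R^4,0)$, by uniqueness of triangulations [Shi]. Composing with reflections of source and target shows that it suffices to realize knots up to $V$.

A properly embedded definable line $B$ in an oriented affine 3-space has a knot type $[B]$, obtained by adding $\infty$. It is trivial if $B$ is planar or is a graph over a straight line.

A closed curve is *$C$-chord-arc* if any two of its points $w,w'$ are joined by a subarc of length at most $C|w-w'|$.

**(F1)** (Mendes–Sampaio [MS].) A closed subanalytic germ with connected link is LNE if and only if its links are LNE with a uniform constant. The links may be taken with respect to any subanalytic norm.

**(F2)** Let $n\le4$, let $Y\subset\mathbb R^n$, and let $g:Y\to\mathbb R^n$ be $\frac14$-Lipschitz. McShane's formula, applied to each coordinate, extends $g$ to a $\frac12$-Lipschitz map on $\mathbb R^n$, definable if $g$ is. Then $\mathrm{id}+g$ is an orientation-preserving 2-bi-Lipschitz homeomorphism of $\mathbb R^n$.

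**(F3)** (Puiseux.) Every definable half-branch $\omega$ at a point is the positive half of an injective analytic arc. The negative half $\omega^-\neq\omega$ of this arc depends only on $\omega$, and $(\omega^-)^-=\omega$. Any analytic arc with positive half $\omega$ has negative half $\omega$ or $\omega^-$.

**(F4)** (Mather–Gaffney [W, Theorem 2.1].) An analytic germ $(\mathbb R^2,0)\to(\mathbb R^4,0)$ is finitely $\mathcal A$-determined if its complexification is injective near $0$ and immersive on a punctured neighbourhood of $0$.

## 3. Decomposition into bubbles

A *chord-arc family* is a bounded definable family $(\Gamma_t)_{0<t\ll1}$ of coherently oriented $C$-chord-arc knots, with $C$ fixed. The knots lie in $\mathbb R^3$, in $S^3$, or in $S_t$. By (F1), the links of an LNE germ form such a family if they are knots.

Let $\operatorname{diam}\Gamma_t\asymp t^{\beta_0}$. A *section* is a definable map $a(t)\in\Gamma_t$. A *ball* is a pair $b=(a,\beta)$, where $a$ is a section and $\beta\ge\beta_0$ is rational. We identify $(a,\beta)$ with $(a',\beta)$ if $|a-a'|=O(t^\beta)$, and then say that $a'$ *lies in* $b$. There is exactly one ball with $\beta=\beta_0$, the *top ball*.

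The *bubble* of $b$ is the limit set
$$B_b=\lim_{t\to0}t^{-\beta}\bigl(\Gamma_t-a(t)\bigr).$$
It is well defined up to translation. The limit exists and is definable, because the distance from a point to the rescaled curve is a definable function of the point and of $t$. The bubble lies in the corresponding limit of the ambient spaces, which is a 3-sphere or an oriented affine 3-space.

**Lemma 3.1.** The top bubble is a knot, and every other bubble is a properly embedded line. Along a sequence $t\to0$, the arclength parametrizations of the rescaled curves converge locally uniformly to a bi-Lipschitz parametrization of the bubble.

*Proof.* Let $c_t$ be the arclength parametrization with $c_t(0)=0$, and let $l_t$ be the total length. Then
$$C^{-1}|u-u'|\le|c_t(u)-c_t(u')|\le|u-u'|\qquad\text{for }|u-u'|\le l_t/2.$$
In particular $l_t\asymp t^{\beta_0-\beta}$, and points of norm at most $R$ have a parameter with $|u|\le CR$. Apply the Arzelà–Ascoli theorem. ∎

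Bubbles inherit an orientation, since the cyclic order of three sections is constant for small $t$.

**Proposition 3.2.** Only finitely many bubbles are knotted, and for small $t$,
$$[\Gamma_t]=\mathop{\#}_b\,[B_b].$$

*Proof.* **Step 1: reduction to $\mathbb R^3$.** Dividing by $t$ changes a family in $S_t$ into one in $S^3$ with the same bubbles. The limit of a family in $S^3$ is a point or a curve. Project stereographically from a point outside this limit. Balls correspond bijectively, and each bubble changes by the projection or by its differential. So we may assume $\Gamma_t\subset\mathbb R^3$.

**Step 2: reduction to polygons.** By cell decomposition, finitely many sections cut $\Gamma_t$ into $C^1$ arcs, on each of which any two unit tangent vectors differ by at most $1/(4C)$. Let $P_t$ be the inscribed polygon with these sections as vertices. Define $\varphi_t$ on each arc as the orthogonal projection to the line of its chord.

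The mean tangent vector of an arc is parallel to its chord. So the arclength derivative of $\varphi_t-\mathrm{id}$ has norm at most $1/(4C)$, and $\varphi_t-\mathrm{id}$ is $\frac14$-Lipschitz on $\Gamma_t$. By (F2), $\varphi_t$ extends to a definable family of orientation-preserving 2-bi-Lipschitz homeomorphisms of $\mathbb R^3$. They fix the vertices, so $\varphi_t(\Gamma_t)=P_t$.

Thus $P_t$ is a chord-arc family of the same knot type, and $(a,\beta)\mapsto(\varphi_t(a),\beta)$ is a bijection of balls. The maps
$$w\mapsto t^{-\beta}\bigl(\varphi_t(a+t^\beta w)-\varphi_t(a)\bigr)$$
subconverge to an orientation-preserving homeomorphism of $\mathbb R^3$ carrying bubble to bubble. So we may assume $\Gamma_t=P_t$.

**Step 3: polygons.** Call a ball $(a,\beta)$ *essential* if it contains two vertices at distance $\asymp t^\beta$. The bubble of any other ball is a straight line or a union of two rays, so it is unknotted. There are finitely many essential balls. They form a tree under inclusion of their vertex sets, rooted at the top ball.

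Centre each essential ball $b$ at a vertex $a_b$, and write $\beta_b$ for its exponent. Choose $R$ larger than the norms of all finite limits of rescaled vertices, for all essential balls.

Suppose $b$ is not the top ball. By the chord-arc condition its vertices are consecutive, and edges not incident to them escape to infinity after rescaling. So the Euclidean ball with centre $a_b(t)$ and radius $Rt^{\beta_b}$ meets $P_t$ in one arc. Let $k(b)$ be the knot type of this ball–arc pair. For the top ball put $k(b)=[P_t]$. It suffices to prove
$$k(b)=[B_b]\ \#\mathop{\#}_{c\text{ child of }b}k(c).\tag{3}$$

Work in the rescaled coordinates of $b$. The vertices of a child $c$ form a chain converging to a single point of $B_b$. Different children give different points, and the remaining vertices of $b$ have pairwise distinct limits, different from these points.

For small fixed $\delta$, let $D_c$ be the Euclidean ball of radius $\delta$ about $a_c(t)$. By Lemma 3.1, for small $t$ it meets the polygon exactly in the chain and in two segments leaving the chain. Replace this arc by the two radii to its endpoints, for every child $c$. The vertices of the new polygon converge to those of a subdivision of $B_b$. Hence the new polygon, truncated at radius $R$ if $b$ is not the top ball, has type $[B_b]$. Undoing the replacements adds the types of the ball–arc pairs in the $D_c$ as connected summands.

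Between $\partial D_c$ and the concentric sphere defining $k(c)$, the polygon consists of two segments. The distance to the centre is strictly monotone on each. This shell is therefore a product, and the pair in $D_c$ has type $k(c)$. This proves (3). ∎

## 4. The involution on bubbles

Call a closed subanalytic germ $X$ *arc-symmetric at $0$* if, with every half-branch $\omega$ at $0$, it contains $\omega^-$.

Real analytic sets have this property by the identity theorem. So does the image of an injective analytic germ $F$. Indeed, by (F3) there is an injective analytic arc $\lambda$ with positive half $F^{-1}(\omega)$. Then $F\circ\lambda$ is an injective analytic arc in $X$ with positive half $\omega$, so its negative half is $\omega^-$.

In this section $X\subset\mathbb R^4$ is LNE and arc-symmetric at $0$, and its link $K_t$ is a knot.

Let $b=(a,\beta)$ be a ball of $(K_t)$. Here $\beta\ge1$. Let $z(t)$ be the sum of the terms of exponent less than $\beta$ in the Puiseux series of $a$. The ball and the pair $(z,\beta)$ determine each other. We fix the translation of the bubble by setting
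$$B_b=\lim_{t\to0} t^{-\beta}(K_t-z(t)).$$
Let $n$ be the least common denominator of $\beta$ and the exponents occurring in $z$. Put
$$q=n\beta,\qquad \zeta(s)=z(s^n),\qquad z^*(t)=\zeta(-t^{1/n}),$$
where $\zeta$ is regarded as a polynomial in $s$.

**Lemma 4.1.** The pair $(z^*,\beta)$ defines a ball $b^*$. Moreover $b^{**}=b$ and $B_{b^*}=(-1)^qB_b$.

*Proof.* For small $s\neq0$ of either sign, put
$$Y_s=s^{-q}\bigl(K_{|s|^n}-\zeta(s)\bigr).$$
Then $Y_s\to B_b$ as $s\to0^+$. As $s\to0^-$, it tends to the closed set
$$B^-=(-1)^q\lim_{t\to0}t^{-\beta}\bigl(K_t-z^*(t)\bigr),$$
which could a priori be empty. We claim that $B_b\subset B^-$.

Every subarc of $B_b$ contains an open subarc $I$ on which some coordinate function $\ell$ is strictly monotone. For small $s>0$, the values of $\ell|_{Y_s}$ at its local extrema, strict or not, are given by finitely many definable functions of $s$. Choose $w_0\in I$ such that $\ell(w_0)$ is not the limit of any of these functions. Then, for small $s>0$, the curve $Y_s$ meets the hyperplane $\ell=\ell(w_0)$ in finitely many points and crosses it at each.

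Take a compact subarc of $I$ with $w_0$ in its interior. By Lemma 3.1 it is a limit of subarcs of $Y_s$ whose endpoints lie on opposite sides of the hyperplane, and the rest of $Y_s$ stays away from $w_0$. These subarcs contain an odd number of crossings, all tending to $w_0$. Hence the definable set
$$Z=\{(s,w):\ s\ne0,\ w\in Y_s,\ \ell(w)=\ell(w_0)\}$$
has an odd number of half-branches at $(0,w_0)$ in the region $s>0$.

Let $\omega$ be one of them, and let $(s(\tau),w(\tau))$ be an injective analytic arc with positive half $\omega$. The analytic arc
$$\kappa(\tau)=\zeta(s(\tau))+s(\tau)^qw(\tau)$$
satisfies $\kappa(0)=0$ and lies in $X$ for $\tau>0$. By (F3) and arc-symmetry, it also lies in $X$ for small $\tau<0$. The analytic identities $|\kappa|^2=s^{2n}$ and $\ell(w)=\ell(w_0)$ persist for $\tau<0$, and $s(\tau)\ne0$ there. Hence $\omega^-\subset Z$.

The involution $\omega\mapsto\omega^-$ has no fixed point, so it cannot preserve a set of odd cardinality. Thus some $\omega^-$ lies in $s<0$, and $w_0\in B^-$. Such points $w_0$ are dense in $B_b$, which proves the claim.

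In particular $B^-\neq\emptyset$. Definable choice gives a section $a^*=z^*+O(t^\beta)$, so $b^*$ is a ball. The exponents of $z^*$ are those of $z$, so $b^{**}=b$. The claim applied to $b^*$ gives the reverse inclusion. ∎

**Theorem 4.2.** The type $L$ of the top bubble is antipodal or SPA. Every other bubble with $b^*=b$ is invariant under a point reflection and is SNA. The link of $X$ is $L\#M$ with $M$ balanced.

*Proof.* If $\beta=1$, then $b$ is the top ball, $z=0$ and $q=1$. So $B_b=-B_b$ in $S^3$, and $L$ is antipodal.

Let $\beta>1$. Then $z(t)=tv+\cdots$ with $|v|=1$, and $B_b$ lies in an affine hyperplane parallel to $v^\perp$. The corresponding vector for $b^*$ is $\pm v$. By Lemma 4.1, an isometry between the two hyperplanes carries $B_b$ to $B_{b^*}$. Thus
$$[B_{b^*}]=\mu[B_b]\quad\text{for some }\mu\in V.\tag{4}$$

Suppose moreover that $b^*=b$. Then $\zeta$ is an even polynomial. It contains the term $s^nv$, so $n$ is even. By minimality of $n$, the integer $q$ is odd. Hence $B_b=-B_b$, and the hyperplane is $v^\perp$ itself. The map $-\mathrm{id}$ restricts to an involution of $B_b$ with at most one fixed point. There are two cases.

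- If $b$ is the top ball, then $B_b$ is a circle. An involution of a circle cannot have exactly one fixed point. So $0\notin B_b$, and $B_b$ is SPA.
- Otherwise $B_b$ is a line. Every involution of a line has a fixed point. So $B_b\cup\{\infty\}$ passes through $0$ and $\infty$, and it is SNA.

These symmetric curves are piecewise $C^1$, and by symmetry they are $C^1$ at fixed points. Rounding corners in symmetric pairs and smoothing equivariantly gives smooth representatives.

The top ball is fixed by $*$, since it is the only ball with its exponent. Now group the summands of Proposition 3.2 into $*$-orbits and use (4). ∎

This proves (1)⇒(3) and (2)⇒(3) in Theorem B.

## 5. Bubbles in corank one

Let $F$ be an injective analytic germ of corank one with LNE image $X$. After a rotation of the target and a change of source coordinates,
$$F=(x,f(x,y)),\qquad df_0=0,\qquad f(0,y)=cy^p+\cdots,\quad 0\neq c\in\mathbb R^3.$$
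Let $e_0=(1,0,0,0)$, identify $\mathbb R^3$ with $e_0^\perp$, and put $\Pi=\operatorname{span}(e_0,c)$. Orient $K_t$ as the boundary of the source disc. The *direction* of a ball $(a,\beta)$ with $\beta>1$ is $v=\lim a(t)/t$.

**Lemma 5.1.**

1. The top bubble is the great circle of $\Pi$, and $p$ is odd.
2. Let $w_n\in X\setminus\{0\}$ tend to $0$, with $w_n/|w_n|\to v\ne\pm e_0$. Then the tangent planes at $w_n$ tend to $\Pi$. If $w'_n\in X$ and $0<|w_n-w_n'|=o(|w_n|)$, then all limit directions of $w_n-w_n'$ lie in $\Pi$. In particular, bubbles with direction $v\neq\pm e_0$ are straight lines.
3. Let $b=(a,\beta)$ have direction $\pm e_0$, and write $a(t)=F(x(t),y(t))$. There is a definable function $\rho(t)\to0^+$ such that
$$g_t(u)=t^{-\beta}\bigl(f(x(t),y(t)+\rho(t)u)-f(x(t),y(t))\bigr)$$
converges locally in $C^1$ to an injective polynomial $g$ of degree at most $p$, and $B_b=g(\mathbb R)$. Its type is $[g]$ for direction $e_0$, and $mr[g]$ for direction $-e_0$.

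*Proof.* (1) We have $F=xe_0+cy^p+o(|x|+|y|^p)$. So the limit directions of $X$ lie in $\Pi$ and include $\pm e_0$. Hence $\beta_0=1$, and the top bubble is a knot contained in the great circle, so it equals that circle. If $p$ were even, it would lie in a half-circle.

(2) Along such a sequence $|x|=O(|y|^p)$. So $f_y=pcy^{p-1}+O(|y|^p)$, while $F_x\to e_0$. This gives the statement on tangent planes. For secants, join $w_n$ to $w_n'$ by a path in $X$ of length $O(|w_n-w_n'|)$. The tangent planes along this path tend uniformly to $\Pi$. Consequently a bubble with direction $v$ lies in a translate of the line $\Pi\cap v^\perp$.

(3) Define $\rho$ by
$$\max_{1\le k\le p}\ |\partial_y^kf(x(t),y(t))|\,\rho^k/k!=t^\beta.$$
The term $k=p$ gives $\rho^p=O(t^\beta)$. By Taylor's formula, $g_t$ converges to a nonconstant polynomial $g$ of degree at most $p$.

For bounded $u$, the point $a(t)+t^\beta(0,g_t(u))$ of $X$ has norm $t+o(t^\beta)$, because $a(t)/t\to\pm e_0$. Near these points $\partial_x|F|\to\pm1$. So a continuous correction of $x$ by $o(t^\beta)$ moves them onto $K_t$. This gives injective paths in $K_t$ whose rescalings converge to $g$.

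By Lemma 3.1, $g$ maps $\mathbb R$ weakly monotonically into the line $B_b$. A nonconstant polynomial is proper and is constant on no interval. So $g$ is a bijection onto $B_b$.

At $e_0$ the link is traversed with $y$ increasing, and $T_{e_0}S^3=\mathbb R^3$ has the standard orientation. At $-e_0$ both orientations are reversed. ∎

By part (1), $L$ is trivial in Theorem 4.2. This proves (1)⇒(2) in Theorem A.

## 6. Realization in corank one

Let $f=\sum_{k=1}^Dc_k(x)y^k$ be a polynomial map to $\mathbb R^3$ with $df_0=0$, $c_1\not\equiv0$ and $c_D(0)\ne0$. Its *Newton polygon* is the lower convex hull of the points $(k,\operatorname{ord}c_k)$. It is the graph of a nonincreasing convex function $\nu$ on $[1,D]$.

Let $\bar c_k$ be the lowest coefficient of $c_k$. For a face $E$ of the polygon, either a vertex or an edge, define the *face polynomials*
$$\gamma_E^\pm(u)=\sum_{(k,\operatorname{ord}c_k)\in E}(\pm1)^{\operatorname{ord}c_k}\,\bar c_k\,u^k .$$

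**Proposition 6.1.** Suppose every face polynomial is injective on $\mathbb R$ and has nonzero derivative for $u\neq0$. Then, on some strip $|x|\le\delta$, the map $F=(x,f)$ is injective, proper, and immersive outside $0$. Its image is LNE at $0$. The sums of the bubbles with directions $e_0$ and $-e_0$ are
$$M_+=\mathop{\#}_E\,[\gamma_E^+],\qquad M_-=\mathop{\#}_E\,mr[\gamma_E^-],$$
where $E$ runs over the edges of negative slope. The link is $M_+\#M_-$.

*Proof.* Let $0\ne x_n\to0$, and let $\rho_n>0$ be arbitrary. Divide the polynomial $f(x_n,\rho_nu)$ by the largest norm of its coefficients. We first observe:

$(*)$ A subsequence converges to $\lambda'\gamma_E^\pm(\lambda u)$ for some face $E$ and some $\lambda,\lambda'>0$.

Indeed, before division the $k$-th coefficient has norm $\asymp|x_n|^{\operatorname{ord}c_k}\rho_n^k$. By convexity, the indices that survive in the limit are exactly those on one face.

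**Sections.** We claim that there are $\delta$ and $C$ with
$$\int_y^{y'}|f_y(x,\eta)|\,d\eta\le C\,|f(x,y')-f(x,y)|\qquad(0<|x|\le\delta,\ y<y').\tag{5}$$
Otherwise take $x_n\to0$ and $y_n<y_n'$ for which the ratio of chord to length tends to $0$. Apply $(*)$ with $\rho_n=\max(|y_n|,|y_n'|)$. The rescaled parameters subconverge to $u,u'\in[-1,1]$, one of which is $\pm1$. If $u\ne u'$, the ratio has a positive limit, because the limit polynomial is injective. If $u=u'=\pm1$, the ratio tends to $1$, because the limit polynomial has nonzero derivative there. Both cases are contradictions.

Similarly, $(*)$ with $\rho_n=|y_n|$ shows that $f_y(x,y)\neq0$ for small $x\ne0$ and all $y\neq0$. Also $f_y(x,0)=c_1(x)\ne0$ for small $x\neq0$, and $f(0,\cdot)$ is itself a face polynomial. So $F$ is injective on a strip and immersive there outside $0$. Properness follows from $c_D(0)\ne0$.

**LNE.** By continuity, (5) also holds for $x=0$. Given $(x,y)$ and $(x',y')$ near $0$, join them through $(x',y)$ by two segments. Put $d=|F(x,y)-F(x',y')|$. The image of the first segment has length $O(|x-x'|)=O(d)$. So the endpoints of the image of the second are at distance $O(d)$, and by (5) its length is $O(d)$.

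**The link.** By Proposition 3.2 and Lemma 5.1, only balls with direction $\pm e_0$ contribute. We use the notation of Lemma 5.1(3).

Suppose $|y(t)|/\rho(t)\to\infty$. Apply $(*)$ at the scale $|y(t)|$. The limit has nonzero derivative at $\pm1$. So the direction of $f_y$ is asymptotically constant on intervals $y(t)+O(\rho(t))$, and the bubble is a straight line.

Otherwise $y(t)=O(\rho(t))$. Evaluating $g_t$ at the bounded parameter $-y(t)/\rho(t)$ gives $f(x(t),y(t))=O(t^\beta)$. So the ball is $(\pm te_0,\beta)$, and we may take $a(t)=F(\pm t,0)$. Write $\rho(t)=\lambda t^\kappa+\cdots$ with $\kappa>0$. Then
$$\beta=\min_k\,(\nu(k)+\kappa k),\qquad g(u)=\gamma_E^\pm(\lambda u),$$
where $E$ is the face on which the minimum is attained. If $E$ is a vertex, the bubble is a straight line.

This minimum is strictly increasing in $\kappa$. For an edge of slope $-\kappa<0$ it exceeds $1$, because $\nu\ge1$ at the left endpoint of the edge. So each edge of negative slope contributes exactly once for each sign. ∎

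We need polynomial models of knots. Part (a) below is essentially Shastri's theorem [Sha]. Odd polynomial models for a class of SNA knots appear in [Mi]. We must also control a second real form of the curve.

**Lemma 6.2.**

(a) Every knot is the type of an injective polynomial immersion $\alpha:\mathbb R\to\mathbb R^3$ with $\alpha(0)=0$, of degree $4N+1$ for some $N\ge1$.

(b) If the knot is SNA, then $\alpha$ can be chosen odd, and such that the first coordinate of the real polynomial $\hat\alpha(u)=\alpha(iu)/i$ has positive derivative everywhere.

*Proof.* Let $e_1$ be the first basis vector of $\mathbb R^3$. Choose a smooth long knot $h$ of the given type with $h(0)=0$, with $h(u)=ue_1$ for $|u|\ge1$, and with $|h(u)|<1$ for $|u|<1$.

In case (a), let $U$ be a polynomial uniformly close to $h'$ on $[-4,4]$.

In case (b), take $h$ odd. Rotating concentric spheres and reparametrizing, we may also assume $h'(0)=e_1$. Consider the continuous function equal to $h'(\sqrt s)$ for $s\ge0$ and to $e_1$ for $s\le0$. Approximate it uniformly on $[-16,16]$ by a polynomial $W$, and put $U(u)=W(u^2)$.

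In both cases define $\alpha$ by
$$\alpha(0)=0,\qquad\alpha'(u)=U(u)+(u/3)^{4N}e_1,$$
with $N$ large. The added term is small on $[-2,2]$, has nonnegative first coordinate, and dominates for $|u|\ge4$. So $\alpha$ is $C^1$-close to $h$ on $[-2,2]$, and its first coordinate has positive derivative for $|u|\ge1$. The arc $\alpha([-2,2])$ lies in the slab between its endpoints, and the two tails are graphs outside this slab. Hence $\alpha$ is an embedding of the required type.

In case (b), $\hat\alpha'(u)=W(-u^2)+(u/3)^{4N}e_1$. Its first coordinate is positive for the same reasons. ∎

**Proof of Theorem A.** The implication (3)⇒(1) is clear, so it remains to prove (2)⇒(3). Let $K$ be given by (1).

**Patchworking.** Choose $\alpha_1,\alpha_2,\alpha_4,\alpha_5$ by Lemma 6.2(a), of types $J_r,J_m,J_{mr},J_1$ respectively. Choose $\alpha_6$ of type $A$ by Lemma 6.2(b), and put $\alpha_3(u)=(u^3,u,0)$. Apply orientation-preserving linear maps successively, so that $\alpha_{j+1}'(0)$ equals the leading coefficient of $\alpha_j$.

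Put $D_0=1$ and $D_j=D_{j-1}\deg\alpha_j$. All the $D_j$ are odd. Write
$$\gamma_j(u)=\alpha_j(u^{D_{j-1}})=\sum_{D_{j-1}\le k\le D_j}\bar c_ku^k.$$
By our normalization, the two definitions of each $\bar c_{D_j}$ agree. Let $\nu$ be the convex function with $\nu(D_6)=0$ and slope $-\kappa_j$ on $[D_{j-1},D_j]$, where
$$(\kappa_1,\dots,\kappa_6)=\bigl(4,\ 3,\ \tfrac52,\ 2,\ 1,\ \tfrac12\bigr).$$

Since $\deg\alpha_6\equiv1\pmod4$, the numbers $\nu(D_5),\nu(D_4),\nu(D_3)$ are even integers. Then $\nu(D_2)=\nu(D_3)+5D_2$ is odd, and so is $\nu(D_1)$. The polynomials $\gamma_3$ and $\gamma_6$ are odd, so $\nu(k)$ is an integer whenever $\bar c_k\ne0$. Choose $c'$ linearly independent of $\bar c_{D_6}$, and set
$$f_0(x,y)=\sum_{k=1}^{D_6}\bar c_k\,x^{\nu(k)}y^k+c'\,y^{D_6+2}.$$
Every monomial has degree at least 3, since $\nu(1)>\nu(2)\ge4$.

On the $j$-th edge, $\gamma_E^+=\gamma_j$. The parities of $\nu$ give the following table.

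| $j$ | $[\gamma_E^+]$ | $\gamma_E^-(u)$ | $mr[\gamma_E^-]$ |
|---|---|---|---|
| 1 | $J_r$ | $-\gamma_1(u)$ | $rJ_r$ |
| 2 | $J_m$ | $\gamma_2(-u)$ | $mJ_m$ |
| 3 | trivial | $-\bar c_{D_2}u^{D_2}+\bar c_{D_3}u^{D_3}$ | trivial |
| 4 | $J_{mr}$ | $\gamma_4(u)$ | $mrJ_{mr}$ |
| 5 | $J_1$ | $-\gamma_5(-u)$ | $J_1$ |
| 6 | $A$ | $\pm\hat\alpha_6(u^{D_5})$ | trivial |

In row 3 the two coefficients are linearly independent. All these polynomials are injective and have nonzero derivative for $u\ne0$. The same holds for the horizontal edge, and for the vertices, which give odd monomials. So Proposition 6.1 applies, with
$$M_+=A\,\#\mathop{\#}_\mu J_\mu,\qquad M_-=\mathop{\#}_\mu\,\mu J_\mu .\tag{6}$$
The link is therefore $K$.

**Finite determinacy.** Let $\mathcal P$ be the space of polynomial maps $\mathbb C\to\mathbb C^3$ of degree at most $D_6+2$ that vanish at $0$. The vanishing of the divided difference $(g(u)-g(u'))/(u-u')$ defines a subvariety of codimension 3 in $\mathcal P\times\mathbb C^2$. So the maps that are not injective immersions lie in a hypersurface $\Delta\subset\mathcal P$.

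Choose a real $P\in\mathcal P$ with $f_0(1,\cdot)+P\notin\Delta$, and put
$$f=f_0+x^{\nu(1)+1}P(y).$$
This changes no face polynomial. The polynomial path $x\mapsto f(x,\cdot)$ is not contained in $\Delta$, so it avoids $\Delta$ for small complex $x\neq0$. The curve $f(0,y)=\bar c_{D_6}y^{D_6}+c'y^{D_6+2}$ is injective on $\mathbb C$, because its exponents are coprime, and it is immersive for $y\ne0$. By (F4), $(x,f)$ is finitely determined.

**Global embedding.** Take $\delta$ from Proposition 6.1 and $N\ge\deg_xf$. Put
$$F(x,y)=\Bigl(x,\ (1+x^2)^N f\bigl(\tfrac{\delta x}{1+x^2},\,y\bigr)\Bigr).$$
This polynomial map uses only sections of $f$ inside the strip. So it is injective and proper on $\mathbb R^2$, and immersive outside $0$. Its 2-jet is $(x,0,0,0)$, and its germ at $0$ is analytically $\mathcal A$-equivalent to $(x,f)$. ∎

## 7. Realization in general

It remains to prove (3)⇒(4) in Theorem B, since (4) implies both (1) and (2).

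**Proposition 7.1.** Let $L$ be antipodal or SPA, and let $M$ be balanced. There is an injective polynomial germ, immersive outside $0$, whose image is LNE with link $L\#M$.

*Proof.* Let $F_0=(x,f)$ be a germ from Section 6 satisfying (6), and let $X_0$ be its image. After a rotation fixing $e_0$, write points of $\mathbb R^4$ as $(\xi,z)\in\mathbb R^2\times\mathbb R^2$, with $\Pi=\{z=0\}$.

Choose $h:S^1\to\mathbb R^4\setminus\{0\}$ such that $h/|h|$ is a smooth embedding of type $L$, as follows.

- In the antipodal case, $h$ is odd. Put $\iota=-\mathrm{id}$.
- In the SPA case, $h=(1,h_1)$ with $h_1:S^1\to\mathbb R^3$ odd. Put $\iota=\sigma$.

By $C^1$ approximation, we may assume that $h$, respectively $h_1$, is a trigonometric polynomial with only odd harmonics. Let $d\geq3$ be odd and at least its degree. Define
$$\Phi(\xi,z)=|\xi|^d\,h(\xi/|\xi|)+|\xi|^{d-1}(z_1n_1+z_2n_2).$$
Here the vectors $n_1,n_2$ are chosen so that $\det d\Phi_{e_0}>0$. In the SPA case we take them in $e_0^\perp$.

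The map $\Phi$ is positively homogeneous of degree $d$. It is injective on $\Pi$ and restricts to an immersion of $\Pi\setminus\{0\}$. Also $\Phi(-w)=\iota\Phi(w)$, so $\det d\Phi_{-e_0}$ has the sign of $\det\iota$. Put $\bar X=\Phi(X_0)$.

**$\bar X$ is LNE.** There is $c>0$ such that, for small $w,w'\in X_0$ with $|w'|\le|w|$,
$$|\Phi(w)-\Phi(w')|\ge c\,|w|^{d-1}|w-w'|.\tag{7}$$
Otherwise, divide a sequence of counterexamples by $|w|$ and pass to limits $v,v'\in\Pi$ with $|v|=1$. Injectivity on $\Pi$ forces $v=v'$. Then $d\Phi_v$ kills a limit secant direction. This is impossible for $v=\pm e_0$, where $d\Phi_v$ is invertible. It is impossible for other $v$, because the secant direction lies in $\Pi$ by Lemma 5.1(2).

Join $w$ to $w'$ in $X_0$ by a path of length $O(|w-w'|)$. Along it $\|d\Phi\|=O(|w|^{d-1})$. Together with (7), this shows that $\bar X$ is LNE. Inequality (7) also shows that $\Phi\circ F_0$ is injective, and immersive outside $0$.

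**The link of $\bar X$.** For $s\in[0,1]$ put
$$\Psi=\Phi/|\Phi|,\qquad\rho_s(w)=(1-s)|w|+s|\Phi(w)|^{1/d},\qquad\Gamma_{s,t}=t^{-1}\bigl(X_0\cap\{\rho_s=t\}\bigr).$$
Every limit tangent plane of $X_0$ in a direction $v$ contains $v$. This follows from Lemma 5.1(2) and from $\partial_xF_0\to e_0$. By homogeneity, $d\rho_s(v)\,v=\rho_s(v)>0$. So for small $t$ the level sets are transverse to $X_0$, and $s\mapsto\Gamma_{s,t}$ is a smooth family of circles.

The compactness argument used for (7) shows that $\Psi$ is uniformly bi-Lipschitz on these circles. Indeed, $\Psi$ is injective on $\Pi\cap\{\rho_s=1\}$. A limit secant at a point $v$ is tangent to $\{\rho_s=1\}$, so it is not parallel to $v$. As $d\Phi_v$ is injective on a subspace containing both $v$ and this secant, $d\Psi_v$ does not kill the secant.

Hence the normalized link $\Psi(\Gamma_{1,t})$ of $\bar X$ is isotopic to $\Psi(\Gamma_{0,t})$. The latter curves form a chord-arc family, whose balls correspond to those of the normalized link $\Gamma_{0,t}$ of $X_0$. Its top bubble is $h/|h|$. Its other bubbles are the images of those of $X_0$ under the linear maps $d\Psi_v$. For $v\ne\pm e_0$ they are straight lines. For $v=\pm e_0$, the map $d\Psi_v$ is an isomorphism on $T_vS^3$ with the orientation sign of $d\Phi_v$.

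By Proposition 3.2, the link is $L\#M_+\#M_-$ in the antipodal case, and $L\#M_+\#mM_-$ in the SPA case. By (6), the second formula merely replaces each pair $J_\mu\#\mu J_\mu$ by $J_\mu\#m\mu J_\mu$. So in both cases $F_0$ can be chosen to give $L\#M$.

**Polynomiality.** In the antipodal case $\Phi\circ F_0$ is polynomial, and we are done.

In the SPA case, define a semialgebraic homeomorphism of $\mathbb R\times\mathbb R^3$ by
$$\Theta(w_0,w')=(\operatorname{sign}(w_0)|w_0|^{2/d},\,w').$$
Then $\Theta\circ\Phi$ is polynomial, with first coordinate $|\xi|^2$. The germ $\Theta\circ\Phi\circ F_0$ is injective, and immersive outside $0$. Its image $X=\Theta(\bar X)$ has the same link as $\bar X$.

For small $\varepsilon$, both $X$ and $\bar X$ lie in $\{\varepsilon|w'|\le w_0\}$. Their links for the norm $\max(|w_0|,\varepsilon|w'|)$ are therefore the sections $w_0=\text{const}$. The sections of $X$ are translates of sections of $\bar X$. By (F1), $X$ is LNE. ∎

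The next lemma completes the proof of Theorem B.

**Lemma 7.2.** Let $F:(\mathbb R^2,0)\to(\mathbb R^4,0)$ be an injective polynomial germ, immersive outside $0$. There is a finitely determined polynomial germ $\tilde F$ with the same two properties, whose image is the germ of a real algebraic surface. The two images differ by a semialgebraic bi-Lipschitz homeomorphism of $\mathbb R^4$.

*Proof.* Consider the function $\bigl|\int_0^1dF_{P+\tau lv}(v)\,d\tau\bigr|$ on the compact set of triples $(P,v,l)$ with $|v|=1$, $l\ge0$, and with $P$ and $Q=P+lv$ in a small closed disc. It vanishes only where $P=Q=0$. Łojasiewicz's inequality gives
$$|F(P)-F(Q)|\ge c\,(|P|+|Q|)^N|P-Q|.$$

Let $\tilde F=F+G$, where $G$ has only terms of degrees $k$ and $k+1$, with $k>\max(N+1,\deg F)$. Then $G\circ F^{-1}$ is $\frac14$-Lipschitz near $0$, and (F2) gives the homeomorphism.

Complex maps $G$ of this form realize every 1-jet at a point of $\mathbb C^2\setminus\{0\}$, and every pair of values at two distinct such points. To see this, multiply affine maps by the $k$-th power of a suitable linear form. By counting dimensions, for generic $G$:

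- $\tilde F_{\mathbb C}$ has no zeros and no critical points outside $0$;
- it has only finitely many double points;
- its top-degree form vanishes only at $0$, so it is a finite map.

Real $G$ are Zariski dense, so we may take $G$ real. By (F4), $\tilde F$ is finitely determined.

The image $\tilde F_{\mathbb C}(\mathbb C^2)$ is an algebraic surface defined over $\mathbb R$. Each of its points near $0$ has exactly one preimage, and this preimage is near $0$. By uniqueness, the preimage of a real point is real. So the real points of this surface near $0$ form the image germ of $\tilde F$. ∎

## 8. Proofs of Corollary C and Theorem D

**Proof of Corollary C.** If a prime knot equals $L\#M$ with $M$ as in (1), then all the $J_\mu$ are trivial, and the knot is $L$ or $A$. This gives the first two statements.

Nontrivial torus knots are prime and chiral, so they are neither SNA nor SPA. If $ab$ is odd, the curve $(e^{ia\theta},e^{ib\theta})/\sqrt2$ is antipodal.

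Let $ab$ be even. By Hartley's theorem [H], the Alexander polynomial of a knot with free period 2 satisfies $\Delta(t^2)\doteq\phi(t)\phi(-t)$ for some $\phi\in\mathbb Z[t]$. An even irreducible polynomial divides such a product with even multiplicity. For $T(a,b)$, however, the $2ab$-th cyclotomic polynomial is even and divides $\Delta(t^2)$ exactly once. So $T(a,b)$ is not antipodal. ∎

**Proof of Theorem D.** A proper injective curve $c_1u+c_2u^j+c_3u^k$ is unknotted. Indeed, either the $c_i$ are dependent and the curve is planar, or some linear form restricts to $u$ on it. By Lemma 5.1, the order $p$ is odd, and for $p=3$ all bubbles are unknotted. Order 5 is attained by the granny knot example of [BMN2].

Let $p=5$, and let $B_b=g(\mathbb R)$ be a bubble with direction $\pm e_0$ and $b^*=b$. By Theorem 4.2 it is invariant under a point reflection. We show that it is unknotted.

The case $\deg g\le3$ was just treated. Degree 4 is impossible, since some linear form would be bounded below but not above on $B_b$. In degree 5, the degree of the map $g:\mathbb C\to g(\mathbb C)$ divides 5. So either $g(\mathbb C)$ is a line, or $g$ is its normalization. In the second case the reflection lifts to an involution $u\mapsto u_0-u$, and $u_0$ is real because the reflection preserves $B_b$. After translations, $g=c_1u+c_2u^3+c_3u^5$, which is unknotted.

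So for $p=5$ the link is a sum of pairs $J\#\mu J$, and it is never prime.

Finally, the Newton polygon of (2) has a single edge, from $(1,3)$ to $(7,0)$. We have
$$\gamma^+(u)=2\,(T_7,T_5,T_3)(u/2),$$
where $T_n$ is the Chebyshev polynomial. The curve $(T_3,T_5,T_7)$ is nonsingular and is the figure-eight knot [KP, §3]. The last coordinate of $\gamma^-$ is $u^3+3u$, so $\gamma^-$ is an unknotted embedding. By Proposition 6.1, the image of (2) is LNE and its link is the figure-eight knot. ∎
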